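\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,cite}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\lip}{Lip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Oscillation in Parabolic SPDEs:\\ A short proof and the sharp exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
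\maketitle

\begin{abstract}
Let $u$ be a positive solution of $\partial_t u=\partial_x^2u+\sigma(u)\dot W$ on the
one-dimensional torus, where $\dot W$ is space-time white noise and $\sigma$ is a Lipschitz
function that vanishes at zero. Khoshnevisan, Kim, and Mueller proved that the spatial oscillation
of $\log u(t)$ is almost surely at most $(\log t)^{10+o(1)}$ as $t\to\infty$. We give a short
proof of their theorem, with the better bound $O((\log t)^2)$. It rests on one estimate: over a
short time, $u$ is very likely to stay within a factor of two of the deterministic heat flow,
whatever the initial profile. Iterating that estimate improves the bound to $O(\sqrt{\log t})$,
which is the exact order when $\sigma(z)=z$.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider the stochastic heat equation
\begin{equation}\label{SHE}
	\partial_t u(t\,,x)=\partial_x^2u(t\,,x)+\sigma(u(t\,,x))\dot W(t\,,x)
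	\qquad[t>0,\ x\in\T]
\end{equation}
on the torus $\T=\R/(2\Z)$. Here $\dot W$ is space-time white noise, and $\sigma:\R\to\R$ is a
deterministic Lipschitz function with $\sigma(0)=0$, so that
\begin{equation}\label{sigma}
	|\sigma(z)|\le\lip(\sigma)|z|\qquad\text{for all $z\in\R$}.
\end{equation}
Let us call a function $f:\T\to\R$ \emph{admissible} if it is bounded and measurable and
$\inf_\T f>0$. The initial profile $u_0$ is assumed to be admissible. It may be random, provided
that it is independent of $\dot W$. Equation \eqref{SHE} then has a unique solution
\cite[Chapter 3]{Walsh}, and by a theorem of Mueller \cite{Mueller},
\begin{equation}\label{pos}
	u>0\quad\text{on $(0\,,\infty)\times\T$, almost surely.}
\end{equation}

Khoshnevisan, Kim, Mueller, and Shiu \cite{KKMS} showed that the maximum and the minimum of
$u(t)$ both decay exponentially when $\inf_{z\ne0}|\sigma(z)/z|>0$. To compare the two, write
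$\Osc(f)=\sup_\T f-\inf_\T f$. The main theorem of Khoshnevisan, Kim, and Mueller
\cite[Theorem 1.1]{KKM}, which needs no lower bound on $|\sigma|$, is that
\begin{equation}\label{KKM}
	\Osc(\log u(t))\le(\log t)^{10+o(1)}\qquad\text{as $t\to\infty$, almost surely.}
\end{equation}
Our aim is to give a short proof of \eqref{KKM}. The proof yields a stronger statement.

\begin{theorem}\label{th:main}
	Almost surely, $\Osc(\log u(t))=O((\log t)^2)$ as $t\to\infty$.
\end{theorem}

The idea is as follows. If we run the deterministic heat equation for a short time $\delta$,
starting from \emph{any} positive profile, then the logarithm of the result has oscillation at
most $2/\delta$. We show that the noise changes this result by at most a factor of two, at all
points of $\T$ at once, except with probability $\exp(-c/\sqrt\delta)$. We then restart the
equation at time $t-\delta$, with $\delta$ a small multiple of $(\log t)^{-2}$, and apply the
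Borel--Cantelli lemma. The complete proof is in \S\ref{sec:main}.

The proof of \eqref{KKM} in \cite{KKM} treats the maximum and the minimum separately. The maximum
is compared with the total mass by means of estimates for tall peaks, estimates for the mass
martingale, and a recursion in time. A modulus of continuity then provides a small interval on which
$u$ is not small. That lower bound is spread over $\T$ in many steps, and is extended to all times
by the comparison theorem for SPDEs. We need none of these steps, because we measure the effect of
the noise relative to the heat flow \emph{at the same point}, rather than in the supremum norm. The
shape of the profile at the restarting time then plays no role. (The longer route does give
something that we do not recover, namely that
$\|u(t)\|_{L^\infty(\T)}/\|u(t)\|_{L^1(\T)}$ grows at most like a power of $\log t$.)

The sharpness of the exponent in \eqref{KKM} was left open in \cite[Remark 1.2]{KKM}. A brief
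additional argument, given in \S\ref{sec:sharp} and not needed for Theorem \ref{th:main},
identifies the best exponent as $1/2$.

\begin{theorem}\label{th:sharp}
	There is a finite constant $K$, depending only on $\lip(\sigma)$, such that
	\[
		\limsup_{t\to\infty}\frac{\Osc(\log u(t))}{\sqrt{\log t}}\le K\qquad\text{almost surely.}
	\]
	If $\sigma(z)=z$ for all $z\in\R$, then this $\limsup$ is almost surely strictly positive.
\end{theorem}

The ingredients of the proof have precedents. The use of Brownian-bridge kernels to bound the
moments of $u$ by the heat flow of its initial data is familiar from the theory of rough initial
conditions; see Chen and Dalang \cite{CD}. For the linear equation on Euclidean space, Huang and
L\^e \cite{HL} study the ratio of the solution to that heat flow. For the linear equation on $\R$,
Alberts, Janjigian, Rassoul-Agha, and Sepp\"al\"ainen \cite{AJRS} divide the Green's function by
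the heat kernel in order to obtain regularity up to time zero and strict positivity.

We control a supremum by the factorization method of Da Prato, Kwapie\'n, and Zabczyk \cite{DKZ},
which has often been combined with stopping times; see for example Salins \cite{Salins}. The
closest estimate to ours that we know of for the nonlinear equation is in Khoshnevisan, Kim, and
Mueller \cite[\S4.3]{KKM2}. It has the same rate $\exp(-c/\sqrt\delta)$, but it compares the
solution with the constants $\sup_\T u_0$ and $\inf_\T u_0$, and so cannot show that the
oscillation decreases. The iteration in \S\ref{subsec:upper} is modeled on the positivity
arguments of Mueller \cite{Mueller} and Mueller and Nualart \cite{MN}. The lower bound in Theorem
\ref{th:sharp} is deduced from an ergodic theorem of Gu and Komorowski \cite{GK}.

We end the Introduction with notation and the standard facts that will be used. By conditioning on
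$u_0$, we may assume that it is deterministic. The heat kernels of $\R$ and $\T$, and the heat
semigroup, are
\[
	g_t(a)=\frac{\e^{-a^2/(4t)}}{\sqrt{4\pi t}},\qquad
	p_t(x\,,y)=\sum_{n\in\Z}g_t(x-y+2n),\qquad
	(P_tf)(x)=\int_\T p_t(x\,,y)f(y)\,\d y,
\]
with $P_0f=f$. Equation \eqref{SHE} means that
\begin{equation}\label{mild}
	u(t\,,x)=(P_tu_0)(x)+\int_{(0,t)\times\T}p_{t-s}(x\,,y)\sigma(u(s\,,y))\,W(\d s\,\d y).
\end{equation}
The last term is continuous on $[0\,,\infty)\times\T$ and vanishes at $t=0$
\cite[Chapter 3]{Walsh}. The process $\{u(t)\}_{t\ge0}$ is strong Markov in the filtration
$\{\F_t\}_{t\ge0}$ of the noise \cite[Chapter 9]{DZ}.

We need two properties of the Walsh integral. The first is a case of the
Burkholder--Davis--Gundy inequality \cite[Appendix B]{cbms}: If $\Psi$ is predictable and
$\iint\Psi^2\,\d s\,\d y\le V$ almost surely for a constant $V$, then
\begin{equation}\label{BDG}
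	\E\left(\left|\int\Psi\,\d W\right|^k\right)\le(4kV)^{k/2}\qquad\text{for all real $k\ge2$}.
\end{equation}
The second is the stochastic Fubini theorem \cite[Theorem 2.6]{Walsh}: If $\mu$ is a finite measure
and $\{\Psi_\xi\}$ is a jointly measurable family of predictable fields with
$\sup_\xi\E\iint\Psi_\xi^2\,\d s\,\d y<\infty$, then $\Psi_\xi$ may be integrated against
$\mu(\d\xi)$ and $W$ in either order.

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

\subsection{Two bounds for the heat flow}

Both parts of the following lemma are forms of the classical parabolic Harnack inequality.

\begin{lemma}\label{lem:heat}
	If $f$ is admissible, $0<s<t\le1$, and $x,y\in\T$, then
	\begin{gather}
		\Osc(\log P_tf)\le\frac2t,\label{harnack}\\
		\frac{p_{t-s}(x\,,y)\,(P_sf)(y)}{(P_tf)(x)}\le2\sqrt{\frac{t}{s(t-s)}}.\label{bridge}
	\end{gather}
\end{lemma}

\begin{proof}
	Represent $x$ and $y$ by real numbers such that $a=x-y$ lies in $[-1\,,1]$. For $t\le1$ we have
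	$g_t(a+2n)/g_t(a)=\e^{-n(n+a)/t}\le\e^{-|n|(|n|-1)}$. Summing over $n\in\Z$ gives
	\begin{equation}\label{pg}
		g_t(x-y)\le p_t(x\,,y)\le4g_t(x-y)\qquad[0<t\le1].
	\end{equation}
	Hence $\sup p_t\le4\e^{1/(4t)}\inf p_t$, and the same inequality holds with $P_tf$ in place of
	$p_t$. Since $\log4+1/(4t)\le2/t$, this proves \eqref{harnack}.

	By the Cauchy--Schwarz inequality, $(x-z)^2/t\le(x-y)^2/(t-s)+(y-z)^2/s$ for all $z\in\R$.
	Equivalently,
	\[
		g_{t-s}(x-y)\,g_s(y-z)\le\sqrt{\frac{t}{4\pi s(t-s)}}\;g_t(x-z).
	\]
	Extend $f$ periodically, and integrate over $\R$ against $f(z)\,\d z$. This turns $g_s(y-z)$
	into $(P_sf)(y)$ and $g_t(x-z)$ into $(P_tf)(x)$. Now \eqref{bridge} follows from \eqref{pg},
	applied at time $t-s$.
\end{proof}

\subsection{Control of the noise}

For a bounded stopping time $S$, define
\[
	\tau(S)=\inf\left\{t>0:\ \sup_{x\in\T}
	\left|\frac{u(S+t\,,x)}{(P_tu(S))(x)}-1\right|\ge\frac12\right\}
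	\qquad[\inf\varnothing=\infty].
\]
By continuity,
\begin{equation}\label{sandwich}
	\tfrac12P_tu(S)\le u(S+t)\le\tfrac32P_tu(S)\qquad\text{whenever $0\le t\le\tau(S)$}.
\end{equation}
The next proposition is our only estimate for the SPDE. Theorem \ref{th:main} requires it just for
deterministic $S$.

\begin{proposition}\label{pr:key}
	There exist $c,\delta_0\in(0\,,1)$, depending only on $\lip(\sigma)$, such that
	\[
		\P\left(\tau(S)\le\delta\mid\F_S\right)\le\exp\bigl(-c/\sqrt\delta\,\bigr)\qquad\text{a.s.,}
	\]
	for every $\delta\in(0\,,\delta_0]$ and every bounded stopping time $S$.
\end{proposition}

\begin{proof}
	The profile $u(S)$ is admissible by \eqref{pos}. By the Markov property it is therefore enough
	to treat $S=0$, with constants that do not depend on the admissible function $u_0$. Write
	$\tau=\tau(0)$, and let $\delta\in(0\,,1]$ and $k\ge16$. Below, $C$ denotes constants that
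	depend only on $\lip(\sigma)$.

	\smallskip\noindent\emph{Step 1: Divide by the heat flow.}
	Set $h(t)=P_tu_0$ and
	\[
		R(t\,,x)=\frac{u(t\,,x)}{h(t\,,x)}-1,\qquad
		q_{s,t}(x\,,y)=\frac{p_{t-s}(x\,,y)h(s\,,y)}{h(t\,,x)},\qquad
		\Phi(s\,,y)=\frac{\sigma(u(s\,,y))}{h(s\,,y)}\,\mathbf 1_{\{s\le\tau\}}.
	\]
	Since $h\ge\inf_\T u_0>0$, the field $R$ is continuous on $[0\,,\infty)\times\T$, and $R(0)=0$.
	By \eqref{sigma} and \eqref{sandwich}, $|\Phi|\le\frac32\lip(\sigma)$. Dividing \eqref{mild}
	by $h(t\,,x)$ shows that, for each $(t\,,x)$,
	\begin{equation}\label{R}
		R(t\,,x)=\int_{(0,t)\times\T}q_{r,t}(x\,,z)\Phi(r\,,z)\,W(\d r\,\d z)
		\qquad\text{a.s.\ on $\{t\le\tau\}$}.
	\end{equation}
	The semigroup property of $p$ implies that, for $0<r<s<t$,
	\begin{equation}\label{CK}
		\int_\T q_{s,t}(x\,,y)\,\d y=1
		\quad\text{and}\quad
		\int_\T q_{s,t}(x\,,y)q_{r,s}(y\,,z)\,\d y=q_{r,t}(x\,,z).
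	\end{equation}
	The first of these identities and \eqref{bridge} give
	\begin{equation}\label{q}
		\int_\T[q_{s,t}(x\,,y)]^\ell\,\d y\le2\left(\frac{t}{s(t-s)}\right)^{(\ell-1)/2}
		\qquad[1\le\ell\le2,\ 0<s<t\le1].
	\end{equation}

	\smallskip\noindent\emph{Step 2: Factorize.}
	Let $Z$ be a jointly measurable version of
	\[
		Z(s\,,y)=\int_{(0,s)\times\T}(s-r)^{-1/8}q_{r,s}(y\,,z)\Phi(r\,,z)\,W(\d r\,\d z)
		\qquad[0<s\le\delta,\ y\in\T].
	\]
	By \eqref{q} with $\ell=2$, the square of this integrand has integral at most
	\begin{equation}\label{QV}
		C\int_0^s(s-r)^{-1/4}\sqrt{\frac{s}{r(s-r)}}\,\d r
		=Cs^{1/4}\int_0^1\frac{\d w}{(1-w)^{3/4}w^{1/2}}.
	\end{equation}
	Therefore, \eqref{BDG} yields
	\begin{equation}\label{Z}
		\E\left(|Z(s\,,y)|^k\right)\le\bigl(Ck\delta^{1/4}\bigr)^{k/2}.
	\end{equation}
	Fix $t\in(0\,,\delta]$ and $x\in\T$, and integrate $Z$ against the finite measure
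	$(t-s)^{-7/8}q_{s,t}(x\,,y)\,\d s\,\d y$ on $(0\,,t)\times\T$. The stochastic Fubini theorem
	applies because of \eqref{QV}. Since
	$\int_r^t(t-s)^{-7/8}(s-r)^{-1/8}\,\d s=\pi/\sin(\pi/8)$, we find from \eqref{CK} and
	\eqref{R} that
	\begin{equation}\label{factor}
		R(t\,,x)=\frac{\sin(\pi/8)}{\pi}\int_0^t\d s\int_\T\d y\
		(t-s)^{-7/8}q_{s,t}(x\,,y)Z(s\,,y)\qquad\text{a.s.\ on $\{t\le\tau\}$}.
	\end{equation}

	\smallskip\noindent\emph{Step 3: Apply H\"older's inequality.}
	Let $\ell=k/(k-1)$. By \eqref{q} and the substitution $s=tw$,
	\[
		\int_0^t\d s\int_\T\d y\left[(t-s)^{-7/8}q_{s,t}(x\,,y)\right]^\ell
		\le2\,t^{\frac{k-12}{8(k-1)}}\int_0^1(1-w)^{-\frac{7k+4}{8(k-1)}}\,w^{-\frac1{2(k-1)}}\,\d w.
	\]
	As $k\ge16$, the last integral is at most $\int_0^1(1-w)^{-29/30}w^{-1/30}\,\d w<\infty$.
	H\"older's inequality in \eqref{factor} thus gives
	\[
		|R(t\,,x)|^k\le C^k\delta^{(k-12)/8}\int_0^\delta\d s\int_\T\d y\ |Z(s\,,y)|^k
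		\qquad\text{a.s.\ on $\{t\le\tau\}$}.
	\]
	The right-hand side does not depend on $(t\,,x)$, and $R$ is continuous. So, off one null set,
	the bound holds for all $t\le\tau\wedge\delta$ and $x\in\T$. On $\{\tau\le\delta\}$ the
	left-hand side equals $2^{-k}$ at $t=\tau$ for some $x$. Markov's inequality and \eqref{Z} now
	show that
	\[
		\P\{\tau\le\delta\}\le(2C)^k\delta^{(k-12)/8}\cdot2\delta\,\bigl(Ck\delta^{1/4}\bigr)^{k/2}
		\le\delta^{-1/2}\bigl(Ak\sqrt\delta\,\bigr)^{k/2},
	\]
	where $A\ge1$ depends only on $\lip(\sigma)$. Put $c=1/(2\e^2A)$ and $k=2c/\sqrt\delta$, so
	that the last expression equals $\delta^{-1/2}\exp(-2c/\sqrt\delta)$. It remains to choose
	$\delta_0$ so small that $k\ge16$ and $\delta^{-1/2}\le\exp(c/\sqrt\delta)$ for all
	$\delta\le\delta_0$.
\end{proof}

\subsection{Completion of the proof}\label{subsec:end}

For integers $n\ge1$, set
\[
	X_n=\sup_{n\le t\le n+1}\Osc(\log u(t)).
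\]
Let $m\ge2/\delta_0$ be an integer and $a\ge0$. On the event $\{\tau(a)>2/m\}$, \eqref{sandwich}
and \eqref{harnack} imply that
\[
	\Osc(\log u(a+t))\le\Osc(\log P_tu(a))+\log3\le2m+\log3
	\qquad\text{for all $t\in[1/m\,,2/m]$}.
\]
The interval $[n\,,n+1]$ is the union of $m$ intervals of the form $[a+1/m\,,a+2/m]$. Hence, by
Proposition \ref{pr:key},
\[
	\P\{X_n>2m+\log3\}\le m\exp\bigl(-c\sqrt{m/2}\,\bigr).
\]
For large $n$, take $m=\lceil8c^{-2}(\log n)^2\rceil$. The right-hand side is then at most
$m/n^2$, which is summable in $n$. By the Borel--Cantelli lemma, $X_n=O((\log n)^2)$ almost
surely. This proves Theorem \ref{th:main}, and with it \eqref{KKM}.\qed

\section{Proof of Theorem \ref{th:sharp}}\label{sec:sharp}

\subsection{The upper bound}\label{subsec:upper}

In \S\ref{subsec:end} the heat flow contributed $2m$ to the oscillation, and the noise only
$\log3$. We can balance the two by restarting about $m$ times. Fix $a\ge0$, and define bounded
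stopping times by
\[
	S_0=a,\qquad S_{j+1}=S_j+(\tau(S_j)\wedge1).
\]
Then, for every $j\ge0$,
\begin{equation}\label{iterate}
	(\tfrac12)^jP_{t-a}u(a)\le u(t)\le(\tfrac32)^jP_{t-a}u(a)
	\qquad\text{whenever $a\le t\le S_j$}.
\end{equation}
This follows by induction: for $t\in[S_j\,,S_{j+1}]$, apply the order-preserving operator
$P_{t-S_j}$ to \eqref{iterate} at time $S_j$, and then use \eqref{sandwich}.

Proposition \ref{pr:key} with $\delta=m^{-2}$ shows that
\[
	\E\left(\left.\e^{-m^3(S_{j+1}-S_j)}\,\right|\F_{S_j}\right)\le\e^{-cm}+\e^{-m}\le\e^{-cm/2}
\]
for all integers $m\ge m_0$, where $m_0\ge2$ depends only on $\lip(\sigma)$. By successive
conditioning and Markov's inequality,
\begin{equation}\label{chernoff}
	\P\{S_j\le a+T\}\le\exp\left(m^3T-\tfrac12cmj\right)\qquad[T>0,\ j\ge0].
\end{equation}
For $T=2/m$ and $j=\lceil6m/c\rceil$, this is at most $\exp(-m^2)$. Off that event,
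\eqref{iterate} and \eqref{harnack} give
\[
	\Osc(\log u(a+t))\le2m+j\log3\le K_0m\qquad\text{for all $t\in[1/m\,,2/m]$},
\]
where $K_0=2+7c^{-1}\log3$. Covering $[n\,,n+1]$ as before, we obtain
\[
	\P\{X_n>K_0m\}\le m\,\e^{-m^2}\qquad[n\ge1,\ m\ge m_0].
\]
Take $m=\lceil\sqrt{2\log n}\,\rceil$. The Borel--Cantelli lemma gives the upper bound with
$K=\sqrt2\,K_0$.\qed

\begin{remark}
	Even the positivity theorem \eqref{pos} need not be assumed. The proof of Proposition
	\ref{pr:key} used it only to know that $u(S)$ is admissible. When $a=0$, the admissibility of
	each $u(S_j)$ follows inductively from \eqref{iterate}. Moreover, \eqref{chernoff} with
	$m=m_0$ shows that $S_j\to\infty$ almost surely. So \eqref{iterate} implies \eqref{pos}.
\end{remark}

\subsection{The lower bound}

Suppose that $\sigma(z)=z$. Then $U(t\,,x)=u(2t\,,2x)$ solves
$\partial_tU=\frac12\partial_x^2U+U\xi$ on $\R/\Z$, where $\xi$ is a space-time white noise. Let
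$\rho_t$ be the probability measure on $[0\,,1]$ with density proportional to $U(t)$. Let
$\rho_\infty$ be the one with density proportional to $\exp(B)$, where $B$ is a standard Brownian
bridge. Gu and Komorowski \cite[Section 2]{GK} prove that $\{\rho_t\}_{t\ge0}$ is a Markov
process, and that there exist $C,\gamma>0$ such that
\begin{equation}\label{mix}
	\bigl|\E\left(F(\rho_{s+t})\mid\rho_r,\,r\le s\right)-\E F(\rho_\infty)\bigr|
	\le C\e^{-\gamma t}\left(\sup|F|+\lip(F)\right)
\end{equation}
for all $s,t\ge0$ and all bounded measurable $F$ that are Lipschitz in total variation. The
identification of the limit $\rho_\infty$ there rests on Funaki and Quastel \cite{FQ}.

For $\lambda\ge4$, let $F_\lambda(\nu)=(1-\e^\lambda\nu[0\,,\frac12])_+$, so that
$0\le F_\lambda\le1$ and $\lip(F_\lambda)\le\e^\lambda$. If $F_\lambda(\rho_t)>0$, then the density
of $\rho_t$ is less than $2\e^{-\lambda}$ somewhere. It is also at least $1$ somewhere, and so
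\begin{equation}\label{implies}
	F_\lambda(\rho_t)>0\quad\Longrightarrow\quad\Osc(\log u(2t))\ge\lambda-\log2.
\end{equation}
Fix a smooth function $\varphi$ on $[0\,,1]$ that vanishes on $[0\,,\frac12]\cup\{1\}$ and equals
$2$ on $[\frac58\,,\frac78]$. If $\sup|B-\lambda\varphi|\le1$, then
$\rho_\infty[0\,,\frac12]\le2\e^{2-2\lambda}\le\frac12\e^{-\lambda}$, and hence
$F_\lambda(\rho_\infty)\ge\frac12$. By the Cameron--Martin formula, the symmetry of $B$, and
Jensen's inequality,
\[
	\E F_\lambda(\rho_\infty)\ge\frac12\,\P\{\sup|B|\le1\}
	\exp\left(-\frac{\lambda^2}{2}\int_0^1|\varphi'(x)|^2\,\d x\right)\ge\e^{-b\lambda^2}
\]
for a universal constant $b>0$. With $\lambda_n=\sqrt{b^{-1}\log n}$, it follows from \eqref{mix}
that, for all large $n$,
\[
	\P\left(\left.F_{\lambda_n}\bigl(\rho_{(n+1)^2}\bigr)>0\ \right|\,\rho_r,\,r\le n^2\right)
	\ge\frac1n-C\bigl(1+\e^{\lambda_n}\bigr)\e^{-\gamma(2n+1)}.
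\]
The sum over $n$ of the right-hand side is $+\infty$. By L\'evy's conditional Borel--Cantelli
lemma, infinitely many of these events occur, almost surely. In view of \eqref{implies}, the
$\limsup$ in Theorem \ref{th:sharp} is at least $(2b)^{-1/2}$.\qed

\begin{thebibliography}{99}
\small

\bibitem{AJRS}
T. Alberts, C. Janjigian, F. Rassoul-Agha, and T. Sepp\"al\"ainen.
The Green's function of the parabolic Anderson model and the continuum directed polymer.
arXiv:2208.11255 (2022).

\bibitem{CD}
L. Chen and R. C. Dalang.
Moments and growth indices for the nonlinear stochastic heat equation with rough initial conditions.
\emph{Ann. Probab.} {\bf 43} (2015), 3006--3051.

\bibitem{DKZ}
G. Da Prato, S. Kwapie\'n, and J. Zabczyk.
Regularity of solutions of linear stochastic equations in Hilbert spaces.
\emph{Stochastics} {\bf 23} (1987), 1--23.

\bibitem{DZ}
G. Da Prato and J. Zabczyk.
\emph{Stochastic Equations in Infinite Dimensions}.
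Second edition, Cambridge University Press, 2014.

\bibitem{FQ}
T. Funaki and J. Quastel.
KPZ equation, its renormalization and invariant measures.
\emph{Stoch. Partial Differ. Equ. Anal. Comput.} {\bf 3} (2015), 159--220.

\bibitem{GK}
Y. Gu and T. Komorowski.
KPZ on torus: Gaussian fluctuations.
arXiv:2104.13540 (2021).

\bibitem{HL}
J. Huang and K. L\^e.
Spatial asymptotic of the stochastic heat equation with compactly supported initial data.
arXiv:1703.00137 (2017).

\bibitem{cbms}
D. Khoshnevisan.
\emph{Analysis of Stochastic Partial Differential Equations}.
CBMS Regional Conference Series in Mathematics {\bf 119}, American Mathematical Society, 2014.

\bibitem{KKM}
D. Khoshnevisan, K. Kim, and C. Mueller.
Dissipation in parabolic SPDEs II: Oscillation and decay of the solution.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 59} (2023), 1610--1641. arXiv:2110.06409.

\bibitem{KKM2}
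D. Khoshnevisan, K. Kim, and C. Mueller.
An invariance principle for some reaction-diffusion equations with a multiplicative random source.
arXiv:2504.11107 (2025).

\bibitem{KKMS}
D. Khoshnevisan, K. Kim, C. Mueller, and S.-Y. Shiu.
Dissipation in parabolic SPDEs.
\emph{J. Stat. Phys.} {\bf 179} (2020), 502--534.

\bibitem{Mueller}
C. Mueller.
On the support of solutions to the heat equation with noise.
\emph{Stochastics Stochastics Rep.} {\bf 37} (1991), 225--245.

\bibitem{MN}
C. Mueller and D. Nualart.
Regularity of the density for the stochastic heat equation.
\emph{Electron. J. Probab.} {\bf 13} (2008), 2248--2258.

\bibitem{Salins}
M. Salins.
Solutions to the stochastic heat equation with polynomially growing multiplicative noise do not
explode in the critical regime.
arXiv:2309.04330 (2023).

\bibitem{Walsh}
J. B. Walsh.
An introduction to stochastic partial differential equations.
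In \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV--1984},
Lecture Notes in Math. {\bf 1180}, Springer, 1986, 265--439.

\end{thebibliography}

\end{document}
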